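\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cl}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{stp}{Step}
\numberwithin{equation}{section}

\begin{document}

\title{Extrapolation of the non-commutative Khintchine inequalities by successive truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Pisier's extrapolation theorem: an orthonormal sequence that satisfies the lower non-commutative Khintchine inequality in $L_q$, for one $q<2$, satisfies it in $L_p$ for $1\le p<q$. The same proof covers the range $0<p<1$, due to Pisier and Ricard, and gives the optimal power of the initial constant. The row and column parts are constructed by repeatedly removing spectral projections. Apart from the basic rules of non-commutative integration, we use only inequalities between powers of real numbers and a geometric series.
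\end{abstract}

2020 MSC 46L51, 46L52, 46L07
\bigskip

The lower non-commutative Khintchine inequality asserts that, for $p<2$, the coefficients of a Rademacher sum in a non-commutative $L_p$-space split into a column part and a row part, each controlled by the norm of the sum. It is due to Lust-Piquard \cite{LP} for $1<p<2$, to Lust-Piquard and Pisier \cite{LPP} for $p=1$, and to Pisier and Ricard \cite{PR} for $p<1$. Pisier \cite{P} discovered that the inequality passes from an exponent $q\in(1,2)$ to every $p\in[1,q)$, and that this holds for any orthonormal sequence in place of the Rademacher functions. This note gives a short proof of that theorem.

Consider scalar coefficients first. Let $S=\sum a_k\xi_k$ with $(\xi_k)$ orthonormal and $\sum|a_k|^2=1$, and suppose that $1\le \beta\|S\|_q$. If $p<q<2$, separating the values of $|S|$ above and below a level $s$ gives
\[
\beta^{-q}\le \|S\|_q^q\le s^{q-2}+s^{q-p}\|S\|_p^p .
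\]
For $s$ large the term $s^{q-2}$ is absorbed by the left side, and we get a lower bound for $\|S\|_p$. With operator coefficients one level cannot be enough, because different corners of the coefficients may have very different sizes.

In \cite{P} these sizes are equalized by a two-sided change of density. The price is a H\"older inequality for anticommutators, whose proof rests on Schur multipliers, the triangular projection and, at $p=1$, an interpolation theorem of Junge and Parcet \cite{JP}. The extension to $p<1$ in \cite{PR} keeps this scheme and obtains the anticommutator inequality from complex uniform convexity, or in a qualitative form from ultraproducts. See also \cite{Ri}.

We will instead run through the dyadic levels, from the top down. At each level the $L_q$ inequality tells us which projection to remove from the coefficients, and the scalar absorption argument controls what is left. The rows and columns removed along the way form the required decomposition. No change of density, duality, interpolation or estimate for the triangular projection is needed, and the value $p=1$ plays no special role.

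Several ingredients have antecedents. Haagerup and Musat \cite{HM} prove the case $p=1$ by truncation and iteration, working on the dual side and using fourth moments of particular systems. Applying a Khintchine inequality to coefficients cut by spectral projections is the method of Dirksen and Ricard \cite{DR} for upper estimates. Cadilhac \cite{Ca} adapted it to lower estimates in order to pass from an exponent to \emph{larger} ones; for the smaller ones he relies on \cite{PR}. Our decreasing projections resemble those of Cuculescu \cite{Cu}, and triangular splittings along such projections were used for martingales by Randrianantoanina \cite{Ra}. The absorption is in the spirit of the good-$\lambda$ method (see \cite{JOW} for a non-commutative version). What seems to be new is the recursion \eqref{rec} below and its use for extrapolation.

\section{The case $\pmb{0<p<q<2}$}\label{sec1}

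Let $(M,\tau)$ and $(N,\varphi)$ be von Neumann algebras with normal, faithful, semi-finite traces, and let $(\xi_k)$ be orthonormal in $L_2(\varphi)$. For a finite sequence $x=(x_k)$ of $\tau$-measurable operators and $u,v\in M$, we write $uxv=(ux_kv)$ and
\[
c(x)=\Big(\sum x_k^*x_k\Big)^{1/2},\qquad r(x)=\Big(\sum x_kx_k^*\Big)^{1/2},\qquad \|x\|_2^2=\sum\|x_k\|_2^2 .
\]
For $0<q<2$ put
\[
|||x|||_q=\inf_{x=a+b}\big\{\|c(a)\|_q+\|r(b)\|_q\big\},\qquad S(x)=\sum\xi_k\otimes x_k .
\]
Following \cite{P}, we say that $(K_q)$ holds with constant $\beta_q>0$ if
\[
|||x|||_q\le\beta_q\|S(x)\|_{L_q(\varphi\otimes\tau)}
\tag{$K_q$}
\]
for all finite sequences $x$ in $L_q(\tau)$. We do not assume that $\varphi$ is finite, and the right side is read as $+\infty$ when $S(x)$ does not define an element of $L_q$. The algebra $M$ is the same in the hypothesis and in the conclusion.

\begin{thm}\label{main}
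Let $0<p<q<2$. If $(K_q)$ holds with constant $\beta_q$, then $(K_p)$ holds with constant
\[
\beta_p=2\gamma^{1/p}\,(48\beta_q^q)^{\frac{2-p}{p(2-q)}},
\qquad\text{where}\quad
\gamma=\frac1{1-2^{-p}}+\frac1{1-2^{p-q}} .
\]
\end{thm}

Theorem 1.1 of \cite{P} is the implication $(K_q)\Rightarrow(K_p)$ for $1\le p<q<2$.

We use the following standard facts (see \cite{FK}). Projections satisfy $\tau(g\vee h)\le\tau(g)+\tau(h)$. The singular numbers $\mu_t(T)$ of a measurable operator $T$ satisfy $\|T\|_q^q=\int_0^\infty\mu_t(T)^q\,dt$, and they do not increase when $T$ is multiplied on either side by a contraction. Since $c(a)$ is the modulus of the column matrix with entries $a_k$, it follows that $\|c(eae)\|_q\le\|c(a)\|_q$ for every projection $e$, and likewise for $r$. Finally, by the trace property,
\begin{equation}\label{tr}
\|ae\|_2^2=\tau(c(a)^2e),\qquad \|eb\|_2^2=\tau(r(b)^2e).
\end{equation}

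Assume $(K_q)$, and fix $x$ with $S(x)\in L_p$. Until the last paragraph of the proof we suppose that
\begin{equation}\label{fin}
x_k\in f_0Mf_0\ \text{ for all }k,\ \text{ where $f_0$ is a projection with }\tau(f_0)<\infty .
\end{equation}
We set
\[
K=6\beta_q^q,\qquad \Phi(s)=\int_0^\infty\min\{\mu_t(S(x)),s\}^q\,dt\quad(s>0).
\]
The argument has three steps. Only the first uses $(K_q)$.

\begin{stp}\label{s1}
For every projection $f\le f_0$ and every $\lambda>0$ there is a projection $f'\le f$ such that
\[
\lambda^2\tau(f-f')+\|f'xf'\|_2^2\le K\lambda^{2-q}\|S(fxf)\|_q^q .
\]
\end{stp}

\begin{stp}\label{s2}
For every projection $f\le f_0$ and every $s>0$,
\[
\|S(fxf)\|_q^q\le s^{q-2}\|fxf\|_2^2+\Phi(s).
\]
\end{stp}

\begin{stp}\label{s3}
For any projections $f_0\ge f_1\ge\dots\ge f_n$ and any $\lambda_0,\dots,\lambda_n>0$,
\[
2^{-p}|||x|||_p^p\le\lambda_n^p\tau(f_n)+\sum_{j<n}\lambda_j^p\tau(f_j-f_{j+1})+\sum_{j\le n}\lambda_j^{p-2}\|f_jxf_j\|_2^2 .
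\]
\end{stp}

Iterating the first two steps will produce projections for which the right side of Step \ref{s3} is controlled by $\|S(x)\|_p^p$.

\begin{proof}[Proof of Step \ref{s1}]
Let $y=fxf$. If $y=0$, take $f'=f$. Otherwise $S(y)\ne0$, so $(K_q)$ provides a decomposition $y=a+b$ for which $A=c(a)$ and $B=r(b)$ satisfy
\[
\tau(A^q)+\tau(B^q)\le3\beta_q^q\|S(y)\|_q^q .
\]
We may replace $a,b$ by $faf,fbf$. The spectral projections $g=1_{(\lambda,\infty)}(A)$ and $h=1_{(\lambda,\infty)}(B)$ then lie under $f$. Put $f'=f-g\vee h$. We have $\tau(f-f')\le\tau(g)+\tau(h)$ and
\[
\|f'xf'\|_2=\|f'(a+b)f'\|_2\le\|a(1-g)\|_2+\|(1-h)b\|_2 .
\]
By \eqref{tr} and the scalar inequality $\min\{u,\lambda\}^2\le\lambda^{2-q}u^q$,
\[
\lambda^2\tau(g)+\|a(1-g)\|_2^2=\tau\big(\min\{A,\lambda\}^2\big)\le\lambda^{2-q}\tau(A^q),
\]
and similarly $\lambda^2\tau(h)+\|(1-h)b\|_2^2\le\lambda^{2-q}\tau(B^q)$. Hence
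\[
\lambda^2\tau(f-f')+\|f'xf'\|_2^2\le2\lambda^{2-q}\big(\tau(A^q)+\tau(B^q)\big)\le K\lambda^{2-q}\|S(y)\|_q^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Step \ref{s2}]
Let $T=S(fxf)=(1\otimes f)S(x)(1\otimes f)$. Then $\mu_t(T)\le\mu_t(S(x))$, and $\|T\|_2=\|fxf\|_2$ by orthonormality. Apply the scalar inequality $u^q\le s^{q-2}u^2+\min\{u,s\}^q$ to $u=\mu_t(T)$ and integrate in $t$.
\end{proof}

\begin{proof}[Proof of Step \ref{s3}]
Put $f_{n+1}=0$ and $d_j=f_j-f_{j+1}$. The projections $d_0,\dots,d_n$ are mutually orthogonal and add up to $f_0$. Define
\[
a=\sum_{j\le n}f_jxd_j,\qquad b=\sum_{j\le n}d_jxf_{j+1}.
\]
Since $f_jxd_j+d_jxf_{j+1}=f_jxf_j-f_{j+1}xf_{j+1}$, we have $a+b=x$. Moreover $\|ad_j\|_2$ and $\|d_jb\|_2$ are both at most $\|f_jxf_j\|_2$.

Let $A=c(a)$. The scalar inequality $u^p\le\lambda^p+\lambda^{p-2}u^2$ gives $A^p\le\lambda_j^p+\lambda_j^{p-2}A^2$ for each $j$. As $A$ is supported by $f_0$, we obtain from \eqref{tr}
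\[
\tau(A^p)=\sum_{j\le n}\tau(A^pd_j)\le\sum_{j\le n}\Big(\lambda_j^p\tau(d_j)+\lambda_j^{p-2}\|f_jxf_j\|_2^2\Big).
\]
The same computation bounds $\tau(r(b)^p)$ by the same sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\rho>0$ by $\rho^{2-q}=8K$. Fix $\lambda_0>0$, and let $\lambda_j=2^{-j}\lambda_0$ and $s_j=\rho\lambda_j$. Starting from $f_0$, we construct $f_{j+1}\le f_j$ by applying Step \ref{s1} with $f=f_j$ and $\lambda=\lambda_j$. By Step \ref{s2} with $s=s_j$,
\begin{equation}\label{rec}
\lambda_j^2\tau(f_j-f_{j+1})+\|f_{j+1}xf_{j+1}\|_2^2\le\tfrac18\|f_jxf_j\|_2^2+K\lambda_j^{2-q}\Phi(s_j).
\end{equation}
Write $u_j=\lambda_j^p\tau(f_j-f_{j+1})$ and $v_j=\lambda_j^{p-2}\|f_jxf_j\|_2^2$. Multiply \eqref{rec} by $\lambda_j^{p-2}$. Since $\lambda_j^{p-2}\ge\frac14\lambda_{j+1}^{p-2}$ and $8K\lambda_j^{p-q}=\rho^{2-p}s_j^{p-q}$, we get
\[
u_j+\tfrac14v_{j+1}\le\tfrac18v_j+\tfrac18\rho^{2-p}s_j^{p-q}\Phi(s_j).
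\]
Summing over $j<n$ and absorbing the terms $\frac18v_j$ into the left side yields
\begin{equation}\label{sum}
\sum_{j<n}u_j+\sum_{j\le n}v_j\le2v_0+\rho^{2-p}\sum_{j\ge0}s_j^{p-q}\Phi(s_j).
\end{equation}
For every $u\ge0$, summing two geometric series gives
\[
\sum_js_j^{p-q}\min\{u,s_j\}^q=\sum_{s_j\le u}s_j^p+u^q\sum_{s_j>u}s_j^{p-q}\le\gamma u^p .
\]
Taking $u=\mu_t(S(x))$ and integrating, we see that the last sum in \eqref{sum} is at most $\gamma\|S(x)\|_p^p$. Step \ref{s3} now gives
\[
2^{-p}|||x|||_p^p\le\lambda_n^p\tau(f_0)+2\lambda_0^{p-2}\|x\|_2^2+\gamma\rho^{2-p}\|S(x)\|_p^p .
\]
Let $n\to\infty$ and then $\lambda_0\to\infty$. The first two terms disappear, and since $\rho^{2-q}=48\beta_q^q$ we obtain $|||x|||_p\le\beta_p\|S(x)\|_p$.

It remains to remove assumption \eqref{fin}. Let $x$ be any finite sequence in $L_p(\tau)$ with $S(x)\in L_p$. Put $w=(c(x)^2+r(x)^2)^{1/2}\in L_p(\tau)$ and $e_m=1_{[1/m,m]}(w)$, so that $\tau(e_m)<\infty$. Since $x_k^*x_k\le w^2$, the operators $x_ke_m$ are bounded, and $e_mxe_m$ satisfies \eqref{fin}. Therefore
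\[
|||e_mxe_m|||_p\le\beta_p\|S(e_mxe_m)\|_p\le\beta_p\|S(x)\|_p .
\]
We also have $x_kx_k^*\le w^2$, so both $\|x_k(1-e_m)\|_p$ and $\|(1-e_m)x_k\|_p$ are at most $\|w(1-e_m)\|_p$, which tends to $0$. Thus $e_mx_ke_m\to x_k$ in $L_p(\tau)$ for each $k$. Add $x-e_mxe_m$ to the column part of a nearly optimal decomposition of $e_mxe_m$, and let $m\to\infty$. The triangle inequality for column matrices (the $p$-triangle inequality if $p<1$) gives $|||x|||_p\le\beta_p\|S(x)\|_p$.
\end{proof}

\begin{rem}
Orthonormality can be weakened, as in \cite{P}, to the inequality $\|S(y)\|_2\le\|y\|_2$. This is all that Step \ref{s2} uses, and the injectivity of $S$ needed in Step \ref{s1} follows from $(K_q)$ itself.
\end{rem}

\begin{rem}
Define $\theta$ by $\frac1q=\frac{1-\theta}p+\frac\theta2$. Theorem \ref{main} gives $\beta_p=C(p,q)\,\beta_q^{1/(1-\theta)}$ for all $0<p<q$, and this exponent cannot be lowered. Indeed, take $M=\mathbb C$ and the single function $\xi_1=\delta^{-1/2}1_{[0,\delta]}$ on $[0,1]$. The best constants are $\delta^{1/2-1/q}$ and $\delta^{1/2-1/p}$, and the second is the first raised to the power $1/(1-\theta)$.
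\end{rem}

\begin{rem}
For the Rademacher functions, $(K_{4/3})$ follows by duality from the expansion of a fourth moment. Together with this classical computation, the proof above yields their lower Khintchine inequality for all $0<p\le1$.
\end{rem}

\section{A variant with conditional expectations}\label{sec2}

A conditioned form of the extrapolation theorem appears in \cite[\S2]{P}, and our proof applies to it as well. To avoid questions of domain, we take $\tau$ finite in this section. Let $E$ be the trace preserving conditional expectation onto a unital von Neumann subalgebra $\cl M\subset M$. For finite sequences in $L_2(\tau)$ put
\[
c_{\cl M}(a)=\big(E(c(a)^2)\big)^{1/2},\qquad r_{\cl M}(b)=\big(E(r(b)^2)\big)^{1/2}.
\]
Define $|||x|||_{q,\cl M}$ as before, using these square functions and decompositions in $L_2(\tau)$.

\begin{thm}\label{cond}
Let $0<p<q<2$ and let $x$ be a finite sequence in $M$. Suppose that
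\[
|||fxf|||_{q,\cl M}\le\beta_q\|S(fxf)\|_q\qquad\text{for every projection }f\in\cl M .
\]
Then $|||x|||_{p,\cl M}\le\beta_p\|S(x)\|_p$, with $\beta_p$ as in Theorem \ref{main}.
\end{thm}

\begin{proof}
Let $e\in\cl M$ be a projection. Since $\tau(E(T)e)=\tau(Te)$, the identities \eqref{tr} hold for $c_{\cl M}$ and $r_{\cl M}$. The bimodule property of $E$ gives $c_{\cl M}(eae)^2\le e\,c_{\cl M}(a)^2e$. Hence $c_{\cl M}(eae)$ is supported by $e$ and $\|c_{\cl M}(eae)\|_q\le\|c_{\cl M}(a)\|_q$, and the same holds for rows. These are the only properties of the square functions used in Steps \ref{s1} and \ref{s3}. The spectral projections $g,h$ of Step \ref{s1} now belong to $\cl M$. Starting from $f_0=1$, the recursion \eqref{rec} therefore stays in $\cl M$, and it uses the $L_q$ inequality only for the sequences $f_jxf_j$. The summation is unchanged.
\end{proof}

\begin{thebibliography}{99}

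\bibitem{Ca} L. Cadilhac, Noncommutative Khintchine inequalities in interpolation spaces of $L_p$-spaces, \emph{Adv. Math.} 352 (2019), 265--296.

\bibitem{Cu} I. Cuculescu, Martingales on von Neumann algebras, \emph{J. Multivariate Anal.} 1 (1971), 17--27.

\bibitem{DR} S. Dirksen and \'E. Ricard, Some remarks on noncommutative Khintchine inequalities, \emph{Bull. Lond. Math. Soc.} 45 (2013), 618--624.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{HM} U. Haagerup and M. Musat, On the best constants in noncommutative Khintchine-type inequalities, \emph{J. Funct. Anal.} 250 (2007), 588--624.

\bibitem{JOW} Y. Jiao, A. Os\c{e}kowski and L. Wu, Noncommutative good-$\lambda$ inequalities, arXiv:1805.07057.

\bibitem{JP} M. Junge and J. Parcet, Rosenthal's theorem for subspaces of noncommutative $L_p$, \emph{Duke Math. J.} 141 (2008), 75--122.

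\bibitem{LP} F. Lust-Piquard, In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$, \emph{C. R. Acad. Sci. Paris} 303 (1986), 289--292.

\bibitem{LPP} F. Lust-Piquard and G. Pisier, Non commutative Khintchine and Paley inequalities, \emph{Ark. Mat.} 29 (1991), 241--260.

\bibitem{P} G. Pisier, Remarks on the non-commutative Khintchine inequalities for $0<p<2$, \emph{J. Funct. Anal.} 256 (2009), 4128--4161.

\bibitem{PR} G. Pisier and \'E. Ricard, The non-commutative Khintchine inequalities for $0<p<1$, \emph{J. Inst. Math. Jussieu} 16 (2017), 1103--1123.

\bibitem{Ra} N. Randrianantoanina, A weak type inequality for non-commutative martingales and applications, \emph{Proc. London Math. Soc.} 91 (2005), 509--542.

\bibitem{Ri} \'E. Ricard, Fractional powers on noncommutative $L_p$ for $p<1$, \emph{Adv. Math.} 333 (2018), 194--211.

\end{thebibliography}

\end{document}
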